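\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{Variational bounds on best rank-one approximation ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short deterministic proof of the bounds of Kozhasov and Tonelli-Cueto on the smallest
ratio between the spectral and Frobenius norms of a real or complex symmetric tensor. The upper
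bounds come from the second-derivative test at a minimizer of an $L^{2k}$-norm. The proof uses no
random tensors, tail estimates, coverings or spherical harmonics. It gives smaller constants and a
stronger real lower bound, so that for order $d$ and dimension $n$ the ratio is determined, over
both fields, up to a factor $5\sqrt{n\ln d}$. General and partially symmetric tensors are covered
by the same argument.
\end{abstract}

\section{Introduction}

The simplest way to compress a multidimensional array is to replace it by a tensor of rank one.
How much is lost in the worst case depends on the comparison of two norms.

Let $\K$ be $\R$ or $\C$, and let $|x|$ denote the Euclidean length of a vector. We regard a tensor
$T=(t_{i_1\dots i_d})$ in $\K^{\mathbf n}=\K^{n_1}\otimes\dots\otimes\K^{n_d}$ as the multilinear
form $T(x^1,\dots,x^d)=\sum t_{i_1\dots i_d}x^1_{i_1}\cdots x^d_{i_d}$. Its \emph{Frobenius norm}
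and its \emph{spectral norm} are
\[
\|T\|:=\Big(\sum|t_{i_1\dots i_d}|^2\Big)^{\frac12},\qquad
\|T\|_\infty:=\max_{|x^1|=\dots=|x^d|=1}|T(x^1,\dots,x^d)|.
\]
The squared Frobenius distance from $T$ to the rank-one tensors is $\|T\|^2-\|T\|_\infty^2$. The
worst relative error on a subspace $V\subseteq\K^{\mathbf n}$ is therefore governed by Qi's
\emph{best rank-one approximation ratio} \cite{Qi},
\[
\A(V):=\min_{0\neq T\in V}\frac{\|T\|_\infty}{\|T\|}.
\]
We are mainly interested in the space $\Sym^d(\K^n)$ of \emph{symmetric tensors}, those $d$-linear
forms on $\K^n$ that do not depend on the order of their arguments.

\subsection{General tensors}

For $d$ fixed, the order of magnitude of $\A(\R^{\mathbf n})$ was found by Li, Nakatsukasa, Soma
and Uschmajew \cite{LNSU} with the help of Gaussian tensors. Kozhasov and Tonelli-Cueto
\cite[Thm.~1.1]{KT} proved the following statement with the constant $10$ in place of $5$.

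\begin{theo}\label{thm:general}
If $d\geq3$ and $n_1,\dots,n_d\geq2$, then
\[
\frac{1}{\sqrt{\min_i\prod_{j\neq i}n_j}}\ \leq\ \A(\K^{\mathbf n})\ \leq\
\frac{5\sqrt{d\ln d}}{\sqrt{\min_i\prod_{j\neq i}n_j}}.
\]
\end{theo}

\subsection{Symmetric tensors}

The main result of \cite{KT} is a two-sided estimate of $\A(\Sym^d(\K^n))$. Its upper bounds rest
on a subgaussian tail estimate, a bound for maxima of random Lipschitz functions with explicit
volumes of geodesic balls and, over $\R$, the theory of spherical harmonics. Its real lower bound
uses an inequality of Siciak between real and complex uniform norms. For fixed $d$, Cao, He, Li and
Wang \cite{CHLW} also obtained the order $n^{-\frac{d-1}{2}}$.

The closest earlier approach to ours is the moment method. Barvinok \cite{Bar} compared the uniform
norm of a polynomial with its $L^{2k}$-norm, and Barvinok and Blekherman \cite{BB} combined this
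with the moments of a random polynomial. Dartois and McKenna \cite{DM} developed such a method for
general tensors and for complex symmetric tensors, where it is already short. In the real symmetric
case the standard Gaussian tensor misses the bound of \cite{KT} by a factor exponential in $d$
(for fixed $n$). One must then also find a suitable invariant subspace to sample from, and compare
two inner products on it.

We keep Barvinok's comparison and replace the whole random construction by one second derivative.
Put
\begin{equation}\label{eq:mu}
\mu_\R(d,n):=\frac{1}{2^{\frac d2}}\binom{d+\frac n2-1}{d}^{-\frac12},\qquad
\mu_\C(d,n):=\binom{d+n-1}{d}^{-\frac12}.
\end{equation}
Our main theorem reads as follows.

\begin{theo}\label{thm:main}
If $d\geq3$ and $n\geq2$, then
\begin{equation}\label{eq:main}
\max\Big\{\mu_\K(d,n),\ \frac{1}{n^{\frac{d-1}{2}}}\Big\}\ \leq\ \A(\Sym^d(\K^n))\ \leq\
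5\sqrt{n\ln d}\;\mu_\K(d,n).
\end{equation}
Consequently,
\begin{equation}\label{eq:largen}
\frac{1}{n^{\frac{d-1}{2}}}\ \leq\ \A(\Sym^d(\K^n))\ \leq\ \frac{5\sqrt{d!\ln d}}{n^{\frac{d-1}{2}}}
\end{equation}
and, with $(\frac n2)!:=\Gamma(\frac n2+1)$,
\begin{equation}\label{eq:larged}
\begin{aligned}
\sqrt{\frac{\Gamma(\frac n2)}{2^dd^{\frac n2-1}}}\Big(1-\frac{n^2}{16d}\Big)
\ &\leq\ \A(\Sym^d(\R^n))\ \leq\ 8\sqrt{\frac{(\frac n2)!\ln d}{2^dd^{\frac n2-1}}},\\
\sqrt{\frac{(n-1)!}{d^{n-1}}}\Big(1-\frac{n^2}{4d}\Big)
\ &\leq\ \A(\Sym^d(\C^n))\ \leq\ 5\sqrt{\frac{n!\ln d}{d^{n-1}}}.
\end{aligned}
\end{equation}
\end{theo}

\begin{remark}\label{rem:compare}
This contains every inequality of \cite[Thm.~1.2]{KT}. The upper bounds there have the same form
with larger constants: $6$ (real) and $10$ (complex) in \eqref{eq:main}, $6(1+\frac1{\ln d})$ in
\eqref{eq:largen}, and $9(1+\frac1{4d})$ and $10$ in \eqref{eq:larged}. The bound
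$n^{-\frac{d-1}2}$ and the complex lower bounds are the same as ours. The two remaining bounds of
\cite{KT} are the last two terms of the chain
\begin{equation}\label{eq:old}
\A(\Sym^d(\R^n))\ \geq\ \mu_\R(d,n)\ \geq\ \frac1{2^{\frac d2}}\binom{d+n-1}{d}^{-\frac12}\ \geq\
\sqrt{\frac{(n-1)!}{2^dd^{n-1}}}\Big(1-\frac{n^2}{4d}\Big),
\end{equation}
which is verified in Section~\ref{sec:large}. For fixed $n$, the bound $\mu_\R(d,n)$ improves on
them by a factor of order $d^{\frac n4}$.
\end{remark}

The idea is to vary the norm in the numerator. Identify symmetric tensors with polynomials on the
unit sphere, and let $\A_p$ be the smallest ratio of the $L^p$-norm to the Frobenius norm. We want
$\A_\infty$, and $\A_2$ is easily computed to be $\mu_\K(d,n)$. The two are linked by
\[
\A_2\ \leq\ \A_\infty\ \leq\ \binom{kd+n-1}{kd}^{\frac1{2k}}\A_{2k}
\qquad\text{and}\qquad \A_{2k}\ \leq\ \sqrt{2k-1}\,\A_2 ,
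\]
and we take $k=\lfloor n\ln d\rfloor$. The last inequality is the step that replaces the random
tensors. It follows from the second-order condition at a minimizer, averaged over rotations, and we
know of no earlier use of this argument for the present problem. It bounds the minimum only, and
does not reprove the estimates in \cite{KT,DM} for the expected norm of a random tensor.

\subsection{Partially symmetric tensors}

Nothing changes when the arguments of a tensor are symmetric only within $m$ groups.

\begin{theo}\label{thm:partial}
Let $d_1,\dots,d_m\geq1$ and $n_1,\dots,n_m\geq2$. Put $d=\sum_jd_j$, $n=\sum_jn_j$ and
$\mu=\prod_j\mu_\K(d_j,n_j)$. If $d\geq3$, then
\[
\max\Bigg\{\mu,\ \sqrt{\frac{\max_jn_j}{\prod_jn_j^{d_j}}}\Bigg\}\ \leq\
\A\Big(\bigotimes_{j=1}^m\Sym^{d_j}(\K^{n_j})\Big)\ \leq\ 5\sqrt{n\ln d}\;\mu .
\]
\end{theo}

Since $d\leq m\max_jd_j$ and $\mu_\R(d_j,n_j)\geq2^{-\frac{d_j}{2}}\mu_\C(d_j,n_j)$, this implies
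\cite[Thm.~1.4]{KT}. Theorem~\ref{thm:general} is the case $d_1=\dots=d_m=1$, because
$\mu_\K(1,n_j)=n_j^{-\frac12}$ and $n\leq d\max_jn_j$.

\subsection*{Organization}
Section~\ref{sec:prelim} sets up the notation and computes $\A_2$. Section~\ref{sec:upper} contains
the upper bounds and Section~\ref{sec:lower} the lower bounds. In Section~\ref{sec:large} we deduce
\eqref{eq:larged} and \eqref{eq:old}. The appendix recalls a proof of Banach's theorem, so that
only textbook facts are used without proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric tensors and forms}

Let $\PP_{d,n}$ be the space of forms of degree $d$ in $n$ variables over $\K$; its dimension is
$\binom{d+n-1}{d}$. Let $\bbS$ be the unit sphere of $\K^n$, let $\sigma$ be the uniform probability
measure on $\bbS$, and let $\|f\|_p$ be the norm of $f$ in $L^p(\sigma)$.

We identify $T\in\Sym^d(\K^n)$ with the form $f(x)=T(x,\dots,x)=\sum_{|\alpha|=d}f_\alpha x^\alpha$.
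Each coefficient $f_\alpha$ is the sum of $d!/\alpha!$ equal entries of $T$, where
$\alpha!=\alpha_1!\cdots\alpha_n!$. So the Frobenius norm becomes the \emph{Bombieri--Weyl norm},
\[
\|f\|^2:=\frac1{d!}\sum_{|\alpha|=d}\alpha!\,|f_\alpha|^2=\|T\|^2 .
\]
Banach's theorem \cite{Banach} (see the appendix) says that
\begin{equation}\label{eq:banach}
\|T\|_\infty=\max_{x\in\bbS}|f(x)|=\|f\|_\infty .
\end{equation}
Thus $\A(\Sym^d(\K^n))=\A_\infty$, where
\[
\A_p:=\min_{0\neq f\in\PP_{d,n}}\frac{\|f\|_p}{\|f\|},\qquad 1\leq p\leq\infty .
\]
By compactness these minima are attained and positive.

Let $G$ be $O(n)$ if $\K=\R$ and $U(n)$ if $\K=\C$. It acts transitively on $\bbS$. For $U\in G$,
the substitution $f\mapsto f\circ U$ preserves every $\|\cdot\|_p$. It also preserves $\|\cdot\|$,
since on tensors it is a tensor power of an isometry.

\subsection{The $L^2$-ratio}

The next lemma is a routine Gaussian integral. The real extremal form in it is the Chebyshev form
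of \cite{AKU}, which also fixes the normalization in \cite[Lemma~2.1]{KT}.

\begin{lem}\label{lem:L2}
For $d\geq1$ and $n\geq2$ we have $\A_2=\mu_\K(d,n)$.
\end{lem}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in $\K^n$, with $\E|\xi_i|^2=1$. In polar coordinates,
$\E|f(\xi)|^2=M\|f\|_2^2$, where
\[
M:=\E|\xi|^{2d}=
\begin{cases}
n(n+2)\cdots(n+2d-2),&\K=\R,\\
n(n+1)\cdots(n+d-1),&\K=\C.
\end{cases}
\]
In both cases $\mu_\K(d,n)^2=d!/M$. So we have to prove that
\begin{equation}\label{eq:gauss}
\E|f(\xi)|^2\ \geq\ \sum_{|\alpha|=d}\alpha!\,|f_\alpha|^2\ =\ d!\,\|f\|^2,
\end{equation}
with equality for some $f\neq0$.

Over $\C$ the monomials $\xi^\alpha$ are orthogonal with squared norms $\alpha!$, so equality
always holds. Over $\R$ the same is true of the Hermite polynomials
$H_\alpha(x)=x^\alpha+(\text{terms of lower degree})$. The coefficient of $H_\alpha$ in the Hermite
expansion of $f$ is $f_\alpha$ when $|\alpha|=d$, and dropping the other terms gives
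\eqref{eq:gauss}. Equality holds for $f=\operatorname{Re}(x_1+ix_2)^d=r^d\cos d\theta$, because
\[
\|f\|^2=\sum_{j\text{ even}}\binom dj=2^{d-1}
\qquad\text{and}\qquad
\E f(\xi)^2=\tfrac12\,\E(\xi_1^2+\xi_2^2)^d=2^{d-1}d!\,.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{The second-derivative test}

The pointwise estimate in the following proof is familiar from the uniform smoothness of $L^p$
(cf.\ \cite{BCL}). The point is to use it at a minimizer.

\begin{prop}\label{prop:key}
For every integer $k\geq2$ we have $\A_{2k}\leq\sqrt{2k-1}\,\A_2$.
\end{prop}

\begin{proof}
Write $a=\A_{2k}$ and choose $f\in\PP_{d,n}$ with $\|f\|=1$ and $\|f\|_{2k}=a$. Let $g\in\PP_{d,n}$
be arbitrary. For real $t$, the definition of $a$ and Bernoulli's inequality give
\[
\int_\bbS|f+tg|^{2k}\dd\sigma\ \geq\ a^{2k}\|f+tg\|^{2k}\ \geq\
a^{2k}\Big(1+k\big(\|f+tg\|^2-1\big)\Big).
\]
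The outer expressions are polynomials in $t$ that agree at $t=0$. Their difference has a minimum
there, so its coefficient of $t^2$ is nonnegative. On the right, the coefficient of $t^2$ is
$ka^{2k}\|g\|^2$. On the left, the coefficient of $t^2$ in the integrand
$(f+tg)^k(\bar f+t\bar g)^k$ is a sum of $\binom{2k}{2}=k(2k-1)$ terms, each of modulus
$|f|^{2k-2}|g|^2$. Hence
\[
a^{2k}\|g\|^2\ \leq\ (2k-1)\int_\bbS|f|^{2k-2}|g|^2\dd\sigma .
\]
Replace $g$ by $g\circ U$ and average over $U\in G$ with respect to Haar measure. The left side does
not change, and $|g(Ux)|^2$ averages to $\|g\|_2^2$ for every $x\in\bbS$. As
$\|f\|_{2k-2}\leq\|f\|_{2k}=a$, we obtain
\[
a^{2k}\|g\|^2\ \leq\ (2k-1)\,a^{2k-2}\|g\|_2^2 .
\]
Thus $a\leq\sqrt{2k-1}\,\|g\|_2/\|g\|$ for every $g\neq0$.
\end{proof}

\subsection{Upper bounds for symmetric tensors}

The following lemma is Barvinok's \cite{Bar}; for $\K=\C$ see also \cite[Thm.~2.1(c)]{DM}.

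\begin{lem}\label{lem:barvinok}
Let $N=\dim\PP_{kd,n}$. Then $\|f\|_\infty\leq N^{\frac1{2k}}\|f\|_{2k}$ for all $f\in\PP_{d,n}$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_N$ be an $L^2(\sigma)$-orthonormal basis of $\PP_{kd,n}$. By Cauchy--Schwarz,
\[
\sum_{i=1}^N|h_i(x)|^2=\max\big\{|h(x)|^2:\ h\in\PP_{kd,n},\ \|h\|_2=1\big\}.
\]
The right side is $G$-invariant, hence constant on $\bbS$, and the left side has mean $N$. So
$\|h\|_\infty^2\leq N\|h\|_2^2$ for all $h\in\PP_{kd,n}$. Take $h=f^k$.
\end{proof}

\begin{proof}[Proof of the upper bounds in \eqref{eq:main} and \eqref{eq:largen}]
Let $k=\lfloor n\ln d\rfloor\geq2$. Since $\ln d>1$, we have $k\geq(n-1)\ln d$. A single term in the
binomial expansion of $\big((1-\frac1d)+\frac1d\big)^{kd+n-1}$ is at most $1$, and
$(1-\frac1d)^d\geq\frac14$. Therefore
\begin{equation}\label{eq:dim}
N=\binom{kd+n-1}{kd}\ \leq\ \Big(1-\frac1d\Big)^{-kd}d^{\,n-1}\ \leq\ (4e)^k .
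\end{equation}
Lemma~\ref{lem:barvinok} and Proposition~\ref{prop:key} now yield
\begin{equation}\label{eq:chain}
\A_\infty^2\ \leq\ 4e\,\A_{2k}^2\ \leq\ 8ek\,\A_2^2\ \leq\ 25\,(n\ln d)\,\A_2^2 .
\end{equation}
By Lemma~\ref{lem:L2} this is the upper bound in \eqref{eq:main}. The one in \eqref{eq:largen}
follows from $\A_2^2=d!/M\leq d!/n^d$.
\end{proof}

\subsection{Upper bounds for partially symmetric tensors}\label{sub:partial}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:partial}]
Replace $\bbS$, $\sigma$ and $G$ by the products of the corresponding objects for
$\K^{n_1},\dots,\K^{n_m}$. Replace $\PP_{d,n}$ by the forms of multidegree $(d_1,\dots,d_m)$, with
the Frobenius norm $\|f\|^2=\sum_\alpha\alpha!\,|f_\alpha|^2/\prod_jd_j!$. Applying
\eqref{eq:banach} to one group of arguments at a time shows that the ratio to be estimated is again
$\A_\infty$.

Such an $f$ is a form of degree $d$ in $n$ variables, so the inequality in \eqref{eq:gauss} gives
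$\E|f(\xi)|^2\geq\|f\|^2\prod_jd_j!$. Equality holds for the product of the extremal forms of the
$m$ groups. Polar coordinates in each group then give $\A_2=\mu$.

The proofs of Proposition~\ref{prop:key} and Lemma~\ref{lem:barvinok} apply word for word, with $N$
now the dimension of the space of forms of multidegree $(kd_1,\dots,kd_m)$. As in \eqref{eq:dim},
\[
N=\prod_{j=1}^m\binom{kd_j+n_j-1}{kd_j}\ \leq\ \prod_{j=1}^m\Big(1-\frac1d\Big)^{-kd_j}d^{\,n_j-1}
\ \leq\ (4e)^k
\]
for $k=\lfloor n\ln d\rfloor$. So \eqref{eq:chain} holds.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of the lower bounds in \eqref{eq:main}, \eqref{eq:largen} and
Theorem~\ref{thm:partial}]
Since $\|f\|_\infty\geq\|f\|_2$, we have $\A_\infty\geq\A_2$. This equals $\mu_\K(d,n)$ by
Lemma~\ref{lem:L2}, and $\mu$ in the setting of Subsection~\ref{sub:partial}.

The other bound is the usual one (see \cite{LNSU}). Fix all indices of $T$ except one of largest
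range. The entries so selected are the coefficients of the linear form obtained by inserting basis
vectors into the other arguments, so they form a vector of length at most $\|T\|_\infty$. These
vectors partition the entries of $T$. There are $n^{d-1}$ of them in the symmetric case, whence
$\|T\|^2\leq n^{d-1}\|T\|_\infty^2$. In the partially symmetric case there are
$\prod_jn_j^{d_j}/\max_jn_j$ of them.
\end{proof}

\section{Estimates for large $d$}\label{sec:large}

It remains to estimate the binomial coefficients in \eqref{eq:mu}.

\begin{prop}\label{prop:binom}
For every integer $d\geq1$ and every real $s\geq1$,
\[
\sqrt{\frac{\Gamma(s)}{d^{s-1}}}\Big(1-\frac{s^2}{4d}\Big)\ \leq\ \binom{d+s-1}{d}^{-\frac12}\ \leq\
\sqrt{\frac{\Gamma(s)}{d^{s-1}}}.
\]
\end{prop}

\begin{proof}
The function $\psi=(\ln\Gamma)'$ is increasing and $\int_x^{x+1}\psi=\ln x$, so
$\psi(x)\leq\ln x\leq\psi(x+1)$. Hence $\ln d\leq\psi(d+t)\leq\ln d+\frac td$ for $t\geq1$.
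Integrating over $1\leq t\leq s$ gives
\[
d^{s-1}\ \leq\ \frac{\Gamma(d+s)}{d!}=\Gamma(s)\binom{d+s-1}{d}\ \leq\ d^{s-1}e^{\frac{s^2}{2d}} .
\]
Take the power $-\frac12$ and use $e^{-x}\geq1-x$.
\end{proof}

Insert the cases $s=\frac n2$ and $s=n$ into \eqref{eq:main}. Since
$n\Gamma(\frac n2)=2(\frac n2)!$ and $5\sqrt2<8$, we get \eqref{eq:larged}, which completes the
proof of Theorem~\ref{thm:main}. In \eqref{eq:old}, the second inequality holds because
$\binom{d+s-1}{d}$ increases with $s$, and the third is the case $s=n$ of
Proposition~\ref{prop:binom}.

\appendix
\section{Appendix: proof of \eqref{eq:banach}}

The identity is classical, and \cite{KT,DM} quote it. The polarization argument below is of a
well-known kind and is not claimed as new; see \cite{CR} for more on the subject.

Let $L=\|T\|_\infty$. Among the tuples of unit vectors with $|T(x^1,\dots,x^d)|=L$, choose one whose
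sum $s=x^1+\dots+x^d$ is longest. It suffices to show that all $x^j$ coincide. Changing the sign of
$x^j$ cannot lengthen the sum, so $|s-2x^j|\leq|s|$, that is,
$\operatorname{Re}\langle s,x^j\rangle\geq1$.

Suppose that $x^1\neq x^2$, and put $u=\frac12(x^1+x^2)$ and $v=\frac12(x^1-x^2)$. Then
$|u|^2+|v|^2=1$ and $\operatorname{Re}\langle s,u\rangle\geq1$, so $0<|u|<1$. The bilinear form
$B=T(\cdot,\cdot,x^3,\dots,x^d)$ is symmetric, and therefore
\[
L=|B(u+v,u-v)|=|B(u,u)-B(v,v)|\leq L|u|^2+L|v|^2=L .
\]
This forces $|B(u,u)|=L|u|^2$. Replacing both $x^1$ and $x^2$ by $u/|u|$ thus gives another
maximizing tuple. Its sum is $s+cu$ with $c=2/|u|-2>0$, which is longer than $s$ because
$\operatorname{Re}\langle s,u\rangle>0$. This is a contradiction. \qed

\end{document}
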